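\documentclass{amsart}
\usepackage{amssymb}
\usepackage[vcentermath]{youngtab}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}

\begin{document}

\title[Springer fibers for shapes not containing $(3,3,2)$]{The components of Springer fibers for Jordan shapes not containing $(3,3,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse determined the torus-fixed flags of every component of a type $A$ Springer fiber when the Jordan shape does not contain $(3,2,1)$. We solve the same problem for all shapes not containing $(3,3,2)$, that is, for the shapes $(a,b,1^c)$ and $(a,2^b,1^c)$. The criteria are explicit inequalities. They apply to all flags, and each inequality involves two subspaces of the flag. We prove that no other shape admits a criterion involving two subspaces at a time. For shapes containing $(4,4,2,2)$, we prove that no system of rank conditions gives a criterion, even with auxiliary subspaces.
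\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a nilpotent endomorphism of $V=\C^n$. The \emph{Springer fiber} $\B_u$ is the projective variety of $u$-stable complete flags $F=(V_0,\ldots,V_n)$. Its irreducible components are defined as closures, and it is hard to tell whether a given flag lies in a given component.

Equations for the components were found by Vargas \cite{Va} for hook shapes, by Fung \cite{Fu} for two rows, and by Melnikov \cite{Me} for two columns (see also \cite{FM}). Fresse \cite{Fr1} gave a single criterion for the torus-fixed flags in these three cases, and showed that it fails for every other shape. As far as we know, later explicit descriptions either remain within these cases \cite{PS,SP} or concern special families of components \cite{Fr2,KP}. Here we describe all the components for two larger families of shapes.

\subsection{The components and the flags $F_\tau$}\label{s-setting}

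Let $Y(u)=(\lambda_1\geq\cdots\geq\lambda_r)$ be the Young diagram whose rows are the sizes of the Jordan blocks of $u$. Let $T$ be a standard tableau of this shape, and let $Y_i^T$ be the shape formed by its entries $1,\ldots,i$. Put
\[
\B_u^T=\{F\in\B_u: Y(u_{|V_i})=Y_i^T\ \forall i\},\qquad \K^T=\overline{\B_u^T}.
\]
By \cite[\S II.5]{Sp2}, the $\K^T$ are the irreducible components of $\B_u$, and each has dimension $\sum_k(k-1)\lambda_k$. They are stable under the centralizer $Z(u)\subset GL(V)$, which is connected.

Fix a Jordan basis indexed by the boxes of $Y(u)$, on which $u$ acts by moving one box to the left. A \emph{row-standard} tableau $\tau$ is a numbering of $Y(u)$ by $1,\ldots,n$ with increasing rows. It defines the flag $F_\tau\in\B_u$ whose $i$-th subspace is spanned by the boxes numbered $1,\ldots,i$. As in \cite{Fr1}, we write $\tau\in T$ when $F_\tau\in\K^T$.

The main theorem of \cite{Fr1} concerns the shapes which do not contain $(3,2,1)$. It says that $\tau\in T$ if and only if, for all $i<j$, the Jordan shape of $u$ on the subquotient $V_j/V_i$ of $F_\tau$ is dominated by its generic value on $\K^T$.

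\subsection{Statement of the results}\label{s-results}

Each of these dominance relations involves only two subspaces of the flag. Let us say that $F\in\B_u$ is \emph{pairwise in} $\K^T$ if, for all $i,j$, some flag $(V'_0,\ldots,V'_n)\in\K^T$ has $V'_i=V_i$ and $V'_j=V_j$. Such a flag passes every necessary test that looks at two subspaces at a time.

\begin{theorem}\label{th-main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $Y(u)$ does not contain $(3,3,2)$, that is, $\lambda_2\leq2$ or $\lambda_3\leq1$;
\item[(ii)] for every $T$, every flag which is pairwise in $\K^T$ lies in $\K^T$;
\item[(iii)] for every $T$, every flag $F_\tau$ which is pairwise in $\K^T$ lies in $\K^T$.
\end{itemize}
When they hold, $\K^T$ is defined by the $O(n^2)$ explicit inequalities of Theorem \ref{th-col} (if $\lambda_2\leq2$) or Theorem \ref{th-row} (if $\lambda_3\leq1$). In particular, the relation $\tau\in T$ can then be decided in polynomial time.
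\end{theorem}

One would like a criterion for all shapes, using rank conditions on more subspaces. We show that there is none. A \emph{rank system} consists of integers $d_1,\ldots,d_s$ and finitely many conditions of the form
\[
\rk\Big((\phi_{pq}):\bigoplus_qX_q\longrightarrow\bigoplus_pV/X'_p\Big)\leq k,
\]
where $\phi_{pq}\in\C[u]$ and each $X_q$, $X'_p$ is one of $V_0,\ldots,V_n,U_1,\ldots,U_s$. A flag \emph{satisfies} the system if the conditions hold for some subspaces $U_h\subset V$ of dimensions $d_h$. This covers the dominance relations. It also covers descriptions by inclusions between auxiliary subspaces, such as Proposition \ref{pr-model} below.

\begin{theorem}\label{th-nogo}
If $Y(u)$ contains $(4,4,2,2)$, then there is a pair $(\tau,T)$ with $\tau\notin T$ such that $F_\tau$ satisfies every rank system satisfied by all the flags of $\K^T$.
\end{theorem}

We give no criterion for the shapes containing $(3,3,2)$. We also do not decide whether rank systems suffice for those among them which avoid $(4,4,2,2)$.

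Section \ref{s-prelim} contains preliminaries. In section \ref{s-col} we treat the case $\lambda_2\leq2$, by realizing $u$ as a block of a square-zero endomorphism. In section \ref{s-row} we treat the case $\lambda_3\leq1$, by reducing to a problem about distances in a tree. Section \ref{s-sharp} completes the proof of Theorem \ref{th-main}, and section \ref{s-nogo} proves Theorem \ref{th-nogo}.

\section{Some general properties of the components}\label{s-prelim}

In this section the shape of $u$ is arbitrary. We recall the link with triangular matrices, deduce that boxes can be added to a tableau, and attach two integer sequences to $T$.

\subsection{Triangular matrices}\label{s-orbital}

Let $\mathfrak n_n$ be the space of strictly upper triangular $n\times n$ matrices, and let $\mathcal O$ be the set of nilpotent matrices of shape $Y(u)$. A \emph{matrix of $F\in\B_u$} is the matrix of $u$ in a basis adapted to $F$. It determines $F$ up to $Z(u)$. Let $\mathcal V^T$ be the set of matrices of the flags of $\K^T$. By \cite{Sp1}, the $\mathcal V^T$ are the irreducible components of $\mathcal O\cap\mathfrak n_n$, and the matrices of the flags of $\B_u^T$ are dense in $\mathcal V^T$.

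\subsection{Adding boxes}\label{s-add}

Let $Y^+\supset Y(u)$ be a Young diagram. Number the new boxes by $n+1,n+2,\ldots$, increasingly along rows and columns. This extends $T$ and $\tau$ to tableaux $T^+$ and $\tau^+$. Enlarging the Jordan basis extends $u$ to a nilpotent $u^+$ of shape $Y^+$. Appending the new basis vectors in order extends any $F\in\B_u$ to $F^+\in\B_{u^+}$. For the flags $F_\tau$, the first assertion below is in \cite[\S3.1]{Fr1}.

\begin{lemma}\label{le-add}
We have $F\in\K^T$ if and only if $F^+\in\K^{T^+}$. If $F$ is pairwise in $\K^T$, then $F^+$ is pairwise in $\K^{T^+}$.
\end{lemma}

\begin{proof}
The morphism $F\mapsto F^+$ sends $\B_u^T$ into $\B_{u^+}^{T^+}$, hence $\K^T$ into $\K^{T^+}$. This also proves the second assertion. Conversely, taking the upper left $n\times n$ corner sends the matrices of the flags of $\B_{u^+}^{T^+}$ into $\mathcal V^T$. So it sends $\mathcal V^{T^+}$ into $\overline{\mathcal V^T}$. If $F^+\in\K^{T^+}$, a matrix of $F$ thus lies in $\overline{\mathcal V^T}\cap\mathcal O=\mathcal V^T$.
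\end{proof}

\subsection{The sequences $\alpha$ and $\beta$}\label{s-alpha}

Put $W=\im u$ and $N=\dim W=n-r$. Let $Y^T_{n/i}$ be the shape obtained by rectifying the entries $i+1,\ldots,n$ of $T$ by jeu de taquin. Define
\begin{align*}
\alpha_i&=i-r+(\text{number of rows of }Y^T_{n/i}),\\
\beta_i&=\text{number of entries $\leq i$ of $T$ outside the first column.}
\end{align*}
By \cite[Theorem 3.3]{vL}, on a dense open subset of $\B_u^T$ the shape of $u$ on $V/V_i$ is $Y^T_{n/i}$ for all $i$. We call the flags of this subset \emph{general}. They satisfy
\[
\dim V_i\cap W=\alpha_i,\qquad\dim uV_i=\beta_i.
\]
Hence both sequences go from $0$ to $N$ by steps of $0$ or $1$. Since $uV_i\subset V_{i-1}\cap W$, we also have
\begin{equation}\label{eq-ab}
\beta_i\leq\alpha_{i-1}.
\end{equation}

\section{The criterion in the case $\lambda_2\leq2$}\label{s-col}

By Lemma \ref{le-add}, we may add a box to each row of length one and work with $F^+$ and $T^+$. So in this section we assume
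\[
Y(u)=(m+2,2^{r-1}),\qquad m\geq0.
\]
We attach a word of parentheses to $T$, and we compare $\K^T$ with the two-column component given by this word.

\subsection{Statement of the criterion}\label{s-word}

The space $D=\im u^2$ is a single Jordan block of dimension $m$. Since $\ker u\subset W$, we have $u^{-1}(D)=W$. For a general flag, the subspace $uV_i\cap D=u(V_i\cap W)$ has dimension
\[
\mu_i:=\alpha_i+\beta_i-i.
\]
Let $D_i$ be the unique $u$-stable subspace of $D$ of dimension $\mu_i$. Thus
\begin{equation}\label{eq-general}
D_i\subset uV_i\quad\text{and}\quad V_i\cap u^{-1}(D_i)=V_i\cap W\qquad\text{for $F$ general.}
\end{equation}

The sequence $\mu$ is weakly increasing, so at each step $i$ at least one of $\alpha,\beta$ increases. Define the \emph{syllable} $w_i$ to be
\begin{itemize}
\item ``$\,(\,$'' if only $\alpha$ increases,
\item ``$\,)\,$'' if only $\beta$ increases,
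\item ``$\,)(\,$'' if both increase.
\end{itemize}
By \eqref{eq-ab}, $w=w_1\cdots w_n$ is a balanced word of $2N$ parentheses. Let $c_{ij}$ be the number of matched pairs of $w$ contained in $w_{i+1}\cdots w_j$. Let $M_1<\cdots<M_m$ be the indices of the syllables ``$\,)(\,$'', and put $M_0=0$, $M_{m+1}=n+1$.

Let $\tau$ be row-standard, with first row $t_1<\cdots<t_{m+2}$. Its \emph{$T$-arcs} are its rows $(x,y)$ other than the first, together with the pairs
\[
\big(\max(t_k,M_{k-1}),\ \min(t_{k+1},M_k)\big),\qquad k=1,\ldots,m+1.
\]

\begin{theorem}\label{th-col}
\begin{itemize}
\item[(a)] A flag $F\in\B_u$ lies in $\K^T$ if and only if, for all $0\leq i<j\leq n$,
\begin{equation}\label{eq-col}
\rho_{ij}(F):=\dim\frac{uV_j+D_j}{(uV_j+D_j)\cap V_i\cap u^{-1}(D_i)}\ \leq\ c_{ij}.
\end{equation}
\item[(b)] We have $\tau\in T$ if and only if, for all $0\leq i<j\leq n$, at most $c_{ij}$ of the $T$-arcs $(x,y)$ of $\tau$ satisfy $x>i$ and $y\leq j$.
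\end{itemize}
\end{theorem}

\begin{example}\label{ex-fresse}
The dominance relations fail to exclude the pair
\[
\tau=\young(125,46,3)\qquad T=\young(125,34,6)
\]
(see \cite[\S4.3]{Fr1}). Add the entry $7$ to the third rows. The syllables are
\[
(\qquad)\qquad(\qquad)(\qquad)\qquad(\qquad)
\]
and $M_1=4$. The arcs are $(1,2)$, $(4,5)$, $(4,6)$, $(3,7)$. Two of them are counted for $(i,j)=(3,6)$, whereas $c_{3,6}=1$. Hence $\tau\notin T$.
\end{example}

\subsection{Proof of the criterion}

We use the description of two-column components in \cite{Me}, \cite[Proposition 2.1]{FM}, in the following form. Let $\mathcal X$ be the set of $\tilde x\in\mathfrak n_{2N}$ with $\tilde x^2=0$ and $\rk\tilde x=N$ such that, for every interval of $\{1,\ldots,2N\}$, the corresponding diagonal block of $\tilde x$ has rank at most the number of matched pairs of $w$ in this interval. Then $\mathcal X=\mathcal V^S$, where $S$ is the two-column tableau whose second column lists the positions of the closing parentheses. In particular $\mathcal X$ is irreducible.

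Put $\tilde V=V\oplus D$, a space of dimension $2N$. Consider the maps
\[
\pi:\tilde V\to W,\ \ (v,d)\mapsto uv+d,\qquad\quad\iota:W\to\tilde V,\ \ y\mapsto(y,-uy).
\]
The map $\pi$ is onto, $\iota$ is injective and $\pi\iota=0$. Hence $\tilde u=\iota\pi$ has square zero and rank $N$. It is a restriction of the familiar square-zero operator $\left(\begin{smallmatrix}u&1\\-u^2&-u\end{smallmatrix}\right)$.

For $F\in\B_u$ put $\tilde V_i=V_i\oplus D_i$. Its dimension $\alpha_i+\beta_i$ is the length of $w_1\cdots w_i$. We have $\pi(\tilde V_j)=uV_j+D_j$ and $\iota^{-1}(\tilde V_i)=V_i\cap u^{-1}(D_i)$, so
\begin{equation}\label{eq-rho}
\rho_{ij}(F)=\rk(\tilde u:\tilde V_j\to\tilde V/\tilde V_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-col}]
I) We show that \eqref{eq-col} holds on $\K^T$. By \eqref{eq-rho} it is a closed condition, so we may take $F$ general. By \eqref{eq-general}, $\rho_{ij}(F)$ is then the dimension of the image of $uV_j$ in $W/(V_i\cap W)$.

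Cut the word $w_{i+1}\cdots w_j$ just after its last unmatched closing parenthesis, or at its beginning if there is none. No matched pair of this word straddles the cut. Hence $c_{ij}$ is the number of its opening parentheses before the cut plus the number of its closing parentheses after the cut. This reads
\[
c_{ij}=(\alpha_k-\alpha_i)+(\beta_j-\beta_{k'})
\]
for some $i\leq k\leq k'\leq j$ with $k'\leq k+1$. Now $uV_{k'}$ has codimension $\beta_j-\beta_{k'}$ in $uV_j$, and it is contained in $V_k\cap W$. Therefore $\rho_{ij}(F)\leq c_{ij}$.

\smallskip
II) Let $F$ satisfy \eqref{eq-col}. Take a basis of $V$ adapted to $F$, and a basis of $D$ adapted to the $D_i$. Merge them by inserting the $k$-th vector of $D$ just after the $M_k$-th vector of $V$. Let $\tilde x$ be the matrix of $\tilde u$ in the resulting basis.

We claim that $\tilde x\in\mathcal X$. Since $c_{j-1,j}=0$, we have $\tilde u\tilde V_j\subset\tilde V_{j-1}$, so $\tilde x\in\mathfrak n_{2N}$. By \eqref{eq-rho}, the rank bound holds for every interval made of whole syllables. Any other interval can be enlarged to one of these by adding a closing parenthesis on the left, an opening one on the right, or both. This creates no matched pair and does not lower the rank. The claim follows.

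Let $\kappa:\mathfrak n_{2N}\to\mathfrak n_n$ delete the $m$ rows and the $m$ columns at the positions of the vectors of $D$. These positions do not depend on $F$, and $\kappa(\tilde x)$ is the matrix of $u$ in the chosen basis of $V$. So $\kappa(\mathcal X)\cap\mathcal O$ contains every matrix of every flag satisfying \eqref{eq-col}. By I), it contains $\mathcal V^T$.

\smallskip
III) After reordering the basis, any element of $\mathcal X$ takes the form $\left(\begin{smallmatrix}x&P\\Q&z\end{smallmatrix}\right)$, where $x$ is its image under $\kappa$ and $z$ has size $m$. Then $\rk x\leq N$, and $x^2=-PQ$ has rank at most $m$. As $x$ is nilpotent, it follows that $\rk x^q\leq\max(m+2-q,0)$ for $q\geq2$. Thus $\rk x^q\leq\rk u^q$ for all $q$, and $x\in\mathcal O$ exactly when all these are equalities.

Consequently $\mathcal X\cap\kappa^{-1}(\mathcal O)$ is open in $\mathcal X$, and its image $\kappa(\mathcal X)\cap\mathcal O$ is an irreducible subset of $\mathcal O\cap\mathfrak n_n$. This subset contains the component $\mathcal V^T$, so it equals $\mathcal V^T$. By II), every flag satisfying \eqref{eq-col} lies in $\K^T$. This proves (a).

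\smallskip
IV) Let $F=F_\tau$. The subspaces in \eqref{eq-col} are spanned by Jordan basis vectors lying in $W$. The $k$-th vector of the first row, for $k\leq m+1$, lies in $uV_j+D_j$ if and only if $\min(t_{k+1},M_k)\leq j$. It lies in $V_i\cap u^{-1}(D_i)$ if and only if $\max(t_k,M_{k-1})\leq i$. For the first vector of another row $(x,y)$, these two conditions are $y\leq j$ and $x\leq i$. So $\rho_{ij}(F_\tau)$ counts the $T$-arcs with $x>i$ and $y\leq j$. This proves (b).
\end{proof}

\section{The criterion in the case $\lambda_3\leq1$}\label{s-row}

In this section $Y(u)=(a,b,1^{r-2})$ with $a\geq b\geq1$; one-row shapes are covered by section \ref{s-col}. Then $u_{|W}$ has at most two Jordan blocks, and the $u$-stable subspaces of $W$ can be seen as vertices of a tree. We describe $\K^T$ by means of two auxiliary chains in $W$, and then we use the tree to eliminate these chains.

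\subsection{Statement of the criterion}\label{s-tree}

A \emph{lattice} is a free $\C[[t]]$-submodule of rank two of $\C((t))^2$. Put $\Lambda(x,y)=t^{-x}\C[[t]]\oplus t^{-y}\C[[t]]$. The Jordan basis identifies $W$ with $\Lambda(a-1,b-1)/\Lambda(0,0)$, and $u_{|W}$ with $t$. We identify the $u$-stable subspaces of $W$ with the lattices between these two. Let $|X|$ be the dimension of a lattice $X$ relative to $\Lambda(0,0)$, so that $|tX|=|X|-2$.

Given lattices $X$ and $X'$, there is a basis $(e,f)$ of $X'$ such that $(t^pe,t^qf)$ is a basis of $X$. Put $d(X,X')=|p-q|$. This is the distance in the Bruhat--Tits tree, whose vertices are the homothety classes of lattices \cite[\S II.1]{Se}. Since $p+q=|X'|-|X|$, we have
\begin{equation}\label{eq-incl}
d(X,X')\equiv|X'|-|X|\pmod2,\qquad X\subset X'\iff d(X,X')\leq|X'|-|X|.
\end{equation}

Among the entries $\leq i$ of $T$ outside the first column, let $g_i$ be the number in the first row minus the number in the second row. For $i\leq j$ put
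\[
g_{ij}=g_i+g_j-2\min_{i\leq k\leq j}g_k.
\]
Let $\Gamma_T$ be the graph with vertices $\va_0,\ldots,\va_n,\vb_0,\ldots,\vb_n$ and the following edges, where $i\geq1$ in the last three columns:
\[
\begin{array}{c|cccc}
\text{edge}&\vb_i\vb_j\ (i<j)&\va_{i-1}\va_i&\va_{i-1}\vb_i&\va_i\vb_i\\ \hline
\text{length}&g_{ij}&\alpha_i-\alpha_{i-1}&\alpha_{i-1}-\beta_i&\beta_i+2-\alpha_i
\end{array}
\]
The lengths are nonnegative; for the last column this is because $\dim W\cap\ker u\leq2$. Let $d_T(v,v')$ be the length of a shortest path from $v$ to $v'$. For $F\in\B_u$ put
\begin{align*}
X(\va_i)&=V_i\cap W,& s(\va_i)&=|X(\va_i)|-\alpha_i,\\
X(\vb_i)&=uV_i,& s(\vb_i)&=\beta_i-|X(\vb_i)|.
\end{align*}

\begin{theorem}\label{th-row}
A flag $F\in\B_u$ lies in $\K^T$ if and only if, for all vertices $v,v'$ of $\Gamma_T$, distinct or not,
\begin{equation}\label{eq-row}
d(X(v),X(v'))\leq s(v)+s(v')+d_T(v,v').
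\end{equation}
\end{theorem}

For $F=F_\tau$, everything is read from the tableau. If the first two rows of $\tau$ contain respectively $p_i$ and $q_i$ entries $\leq i$, then
\begin{align*}
X(\va_i)&=\Lambda\big(\min(p_i,a-1),\min(q_i,b-1)\big),\\
X(\vb_i)&=\Lambda\big(\max(p_i-1,0),\max(q_i-1,0)\big),
\end{align*}
and we have $|\Lambda(x,y)|=x+y$ and $d(\Lambda(x,y),\Lambda(x',y'))=|x-y-x'+y'|$.

\begin{example}
For the pair of Example \ref{ex-fresse}, we have $\alpha_3=\beta_4=2$ and $g_{0,4}=0$. Hence $d_T(\va_3,\vb_0)=0$. Also $X(\va_3)=\Lambda(2,0)$, $X(\vb_0)=\Lambda(0,0)$ and $s(\va_3)=s(\vb_0)=0$. So \eqref{eq-row} fails.
\end{example}

\subsection{Two auxiliary chains}\label{s-chains}

Let $\mathcal C$ be the set of chains $B=(B_0\subset\cdots\subset B_n)$ of $u$-stable subspaces of $W$ with $\dim B_i=\beta_i$ and $d(B_i,B_j)\leq g_{ij}$ for $i<j$. By \eqref{eq-incl}, this inequality means $u^hB_j\subset B_i$, where $2h=g_{ij}+\beta_j-\beta_i$. So $\mathcal C$ is a projective variety.

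Let $\mathcal P$ be the projective variety of pairs $(A,B)$, where $B\in\mathcal C$ and $A=(A_0\subset\cdots\subset A_n)$ is a chain of subspaces of $W$ with
\[
\dim A_i=\alpha_i,\qquad uA_i\subset B_i\subset A_{i-1}\quad(1\leq i\leq n).
\]

\begin{lemma}\label{le-P}
The variety $\mathcal P$ is irreducible. For every general flag, it contains the pair given by $A_i=V_i\cap W$ and $B_i=uV_i$.
\end{lemma}

\begin{proof}
We first recall why $\mathcal C$ is irreducible; this is Fung's description of a two-row component \cite{Fu}. Identifying $i$ and $j$ whenever $g_{ij}=0$ turns $\{0,\ldots,n\}$ into the rooted tree with contour function $g$, in which the distance is $g_{ij}$. The points of $\mathcal C$ correspond to the adjacency-preserving maps from this tree to the Bruhat--Tits tree which send $0$ and $n$ to the classes of $0$ and $W$. These two vertices are at distance $a-b$ in both trees, so the map is determined on the path between them. Attaching the remaining edges one by one shows that $\mathcal C$ is an iterated $\mathbb P^1$-bundle.

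Let $\mathcal C^\circ$ be the set of chains of $u$-stable subspaces of $W$ with $\dim B_i=\beta_i$ and $d(0,B_i)=g_i$. Equivalently, the shape of $u_{|B_i}$ is $Y_i^T$ without its first column. Such a chain is a walk in the Bruhat--Tits tree rooted at $0$, and $B_i,B_j$ have the same ancestor at height $\min_{i\leq k\leq j}g_k$. Hence $\mathcal C^\circ\subset\mathcal C$. It is open in $\mathcal C$, because $g_{0i}=g_i$.

The morphism $F\mapsto(uV_i)_i$ sends $\B_u^T$ into $\mathcal C^\circ$. We check that it is onto. Let $B\in\mathcal C^\circ$, start from $V_n=V$, and suppose that $V_i$ is $u$-stable of dimension $i$ with $uV_i=B_i$. Then $u_{|V_i}$ has shape $Y_i^T$. If $\beta_{i-1}<\beta_i$, take $V_{i-1}=V_i\cap u^{-1}(B_{i-1})$. Otherwise $u_{|V_i}$ has a block of size one, and we take for $V_{i-1}$ the sum of the other blocks. In both cases $V_{i-1}$ is a $u$-stable hyperplane of $V_i$ with $uV_{i-1}=B_{i-1}$.

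Thus the general flags give points of $\mathcal P$, and the images of these points are dense in $\mathcal C$. The projection $\mathcal P\to\mathcal C$ is therefore onto. It remains to see that its fibers are irreducible and of constant dimension.

Let $i_1<\cdots<i_N$ be the steps at which $\alpha$ increases. Write $A^0=0$ and $A^k=A_{i_k}$, so that $A^N=W$. For fixed $B$, the conditions on the lattices $A^k$ are
\[
|A^k|=k,\qquad tA^k\subset B_{i_k}\subset A^{k-1}\quad(1\leq k\leq N).
\]
Indeed, these give $d(A^{k-1},A^k)=1$, hence $A^{k-1}\subset A^k$. So the $A^k$ with $0<k<N$ are chosen independently, $A^k$ lying between $B_{i_{k+1}}$ and $t^{-1}B_{i_k}$. The quotient of these two lattices is killed by $t$. The fiber is thus a product of Grassmannians whose dimensions do not depend on $B$.
\end{proof}

An auxiliary flag in $\im u$ was used for two columns in \cite{PS}. The dimension count in the next proof is modelled on the flatness criterion for linear degenerations of flag varieties in \cite{CFFFR}.

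\begin{proposition}\label{pr-model}
A complete flag $F$ lies in $\K^T$ if and only if there is $(A,B)\in\mathcal P$ such that $A_i\subset V_i$ and $uV_i\subset B_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the projective variety of the triples $(A,B,F)$ satisfying these conditions. They imply $uV_i\subset V_{i-1}$, so $\mathcal Q$ maps to $\B_u$. Its image is closed and contains the general flags, hence contains $\K^T$. It suffices to prove that $\mathcal Q$ is irreducible.

Keep the notation $i_k$, $A^k$ of the previous proof, and put
\[
I=\{i_1,\ldots,i_N\},\qquad B_i^+=u^{-1}(B_i),\qquad\varphi_i=r+\beta_i-i,\qquad\Phi=\sum_{i\in\{1,\ldots,n\}\setminus I}\varphi_i.
\]
Thus $\dim B_i^+=i+\varphi_i$, and the sequence $\varphi$ is weakly decreasing.

\smallskip
I) Consider the bundle over $\mathcal P$ of all sequences of subspaces $A_i\subset V_i\subset B_i^+$ with $\dim V_i=i$. Its fibers have dimension $\sum_i(i-\alpha_i)\varphi_i$. In this bundle, $\mathcal Q$ is defined by the vanishing of the natural maps $V_{i-1}/A_{i-1}\to B_i^+/V_i$. Locally these are $\sum_i(i-1-\alpha_{i-1})\varphi_i$ equations. Hence every component of $\mathcal Q$ has dimension at least $\dim\mathcal P+\Phi$.

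\smallskip
II) Let $\mathcal Q^\circ\subset\mathcal Q$ be the nonempty open subset where $V_i\cap W=A_i$ for all $i$. Build its flags step by step. If $i\in I$, then $V_i=V_{i-1}+A_i$ is determined. If $i\notin I$, then $V_i/V_{i-1}$ is a line of $B_i^+/V_{i-1}$ subject to an open condition. So $\mathcal Q^\circ$ is obtained from $\mathcal P$ by taking successive open subsets of projective bundles, and it is irreducible. By I), it remains to prove
\begin{equation}\label{eq-goal}
\dim(\mathcal Q\setminus\mathcal Q^\circ)<\dim\mathcal P+\Phi.
\end{equation}

\smallskip
III) For $(A,B)\in\mathcal P$ and $i<j$, put
\[
\delta_{ij}=\dim(A_j\cap B_i^+)-\alpha_i-\varphi_i+\varphi_j.
\]
Since $\dim W\cap\ker u\leq2$, we have $\dim W\cap B_i^+\leq\beta_i+2$. Also $\varphi_j-\varphi_i\leq\beta_{i+1}-\beta_i-1$. By \eqref{eq-ab}, we get
\[
\delta_{ij}\leq\beta_{i+1}-\alpha_i+1\leq1\qquad\text{on all of }\mathcal P.
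\]
Suppose that $(A,B)$ comes from a general flag. Then $B_i^+=V_i+\ker u$, so $B_i^++V_j=B_j^+$, and $V_i$ has codimension $\varphi_i-\varphi_j$ in $V_j\cap B_i^+$. Intersecting with $W$ gives $\delta_{ij}\leq0$. So the open subset $\mathcal P^\circ\subset\mathcal P$ where all $\delta_{ij}\leq0$ is nonempty.

\smallskip
IV) Fix $(A,B)\in\mathcal P$. For $F$ in the fiber of $\mathcal Q$ over $(A,B)$, let $l_k$ be the least $l$ such that $V_l\cap A^k\not\subset A^{k-1}$. Then
\[
\dim V_l\cap A^k=\#\{k'\leq k:l_{k'}\leq l\}.
\]
The $l_k$ are therefore pairwise distinct. We have $l_k\leq i_k$, with equality for all $k$ exactly when $(A,B,F)\in\mathcal Q^\circ$.

Fix the $l_k$, and bound the number of parameters for $V_l$ when $V_{l-1}$ is given.
\begin{itemize}
\item If $l$ is none of the $l_k$, there are at most $\varphi_l$.
\item If $l=l_k=i_k$, there are $0=\varphi_l-\varphi_{i_k}$.
\item If $l=l_k<i_k$, then $V_l$ is spanned by $V_{l-1}$ and a vector of $A^k\cap B_l^+$. Moreover $V_l\cap A^k$ strictly contains $A_l$. So the number of parameters is at most
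\[
\dim(A^k\cap B_l^+)-\dim(A^k\cap V_l)\leq\varphi_l-\varphi_{i_k}+\delta_{l,i_k}-1.
\]
\end{itemize}
Summing over $l$, this stratum of the fiber has dimension at most
\[
\Phi+\sum_{k:\,l_k<i_k}(\delta_{l_k,i_k}-1).
\]
By III), the fibers of $\mathcal Q\setminus\mathcal Q^\circ$ have dimension at most $\Phi-1$ over $\mathcal P^\circ$, and at most $\Phi$ over the proper closed subset $\mathcal P\setminus\mathcal P^\circ$. This proves \eqref{eq-goal}.
\end{proof}

\subsection{Elimination of the auxiliary chains}

\begin{proof}[Proof of Theorem \ref{th-row}]
Write $|\va_i|=\alpha_i$ and $|\vb_i|=\beta_i$. We claim that the pairs $(A,B)$ of Proposition \ref{pr-model} correspond, through $L(\va_i)=A_i$ and $L(\vb_i)=B_i$, to the families of lattices $L(v)$ such that
\begin{equation}\label{eq-L}
|L(v)|=|v|,\qquad d(L(v),L(v'))\leq d_T(v,v'),\qquad d(L(v),X(v))\leq s(v).
\end{equation}
Indeed, by \eqref{eq-incl} the edges of $\Gamma_T$ express the relations defining $\mathcal P$. The last inequalities express $A_i\subset V_i\cap W$ and $uV_i\subset B_i$. For $i=0$ and $i=n$ they force both chains to start at $0$ and to end at $W$, so all the lattices are subspaces of $W$.

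By the triangle inequality, \eqref{eq-L} implies \eqref{eq-row}. Conversely, assume \eqref{eq-row}. Taking $v=v'$ shows that all $s(v)\geq0$. Fix $v$. For every vertex $v'$, consider the ball of the Bruhat--Tits tree with center $X(v')$ and radius $s(v')+d_T(v',v)$. By \eqref{eq-row}, any two of these balls meet. Finitely many pairwise intersecting subtrees of a tree have a common vertex, so the class of some lattice $L$ lies in all the balls.

The radius of the ball centered at $X(v')$ is congruent to $|X(v')|-|v|$ modulo $2$. Hence, if $|L|\not\equiv|v|$, then $L$ is on the boundary of none of the balls, and we can replace it by a neighbor. After rescaling, we obtain a lattice $L(v)$ which lies in all the balls and has $|L(v)|=|v|$. In particular $d(L(v),X(v))\leq s(v)$.

Now replace $(X(v),s(v))$ by $(L(v),0)$. The inequalities \eqref{eq-row} and the congruences remain true. Treating the vertices one after the other in this way, we obtain a solution of \eqref{eq-L}.
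\end{proof}

\section{Pairs of subspaces do not suffice for the other shapes}\label{s-sharp}

We give a counterexample of shape $(3,3,2)$ and complete the proof of Theorem \ref{th-main}.

\begin{proposition}\label{pr-332}
For
\[
\tau=\young(168,357,24)\qquad T=\young(125,348,67)
\]
the flag $F_\tau$ is pairwise in $\K^T$, but $\tau\notin T$.
\end{proposition}

\begin{proof}
On $\B_u^T$ we have $V_1=uV_2$ and $u^2V_7=u^2V_5$, and both spaces lie in the plane $uV_4$. Hence
\[
\dim(V_1+uV_4+u^2V_7)\leq2\qquad\text{on }\K^T.
\]
For $F_\tau$, this sum is spanned by the boxes numbered $1,2,3$. So $\tau\notin T$.

Two kinds of moves preserve the relation $\sigma\in T$ on row-standard tableaux $\sigma$.

\smallskip\noindent
\emph{The moves $s_2$ and $s_5$.} The move $s_i$ exchanges the entries $i$ and $i+1$. We have $uV_3\subset V_1$ and $uV_6\subset V_4$ on $\B_u^T$, hence on $\K^T$. By changing $V_2$, or $V_5$, arbitrarily in the flags of $\K^T$, we thus get an irreducible subset of $\B_u$ containing $\K^T$. This subset must be $\K^T$.

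\smallskip\noindent
\emph{The moves $k\to l$.} Let $(x_1,\ldots,x_p)$ and $(y_1,\ldots,y_q)$ be the rows $k\neq l$ of $\sigma$; here $p\leq q+1$. For $1\leq h<p$, the move replaces $x_{h+1}$ by $\max(x_{h+1},y_h)$ and $y_h$ by $\min(x_{h+1},y_h)$. Let $\psi$ send the $(h+1)$-th basis vector of row $k$ to the $h$-th basis vector of row $l$, and kill the other basis vectors. Then $1+t\psi\in Z(u)$, and the flag of the new tableau is $\lim_{t\to\infty}(1+t\psi)F_\sigma$. This is a shifted form of the degeneration in \cite[\S2.1]{Fr1}.

\smallskip
We write tableaux by listing their rows. Each sequence below starts from a tableau having the same column sets as $T$, whose flag therefore lies in $\B_u^T$:
\begin{align*}
678/345/12&\xrightarrow{s_2,s_5}578/246/13\xrightarrow{2\to1}468/257/13\\
&\xrightarrow{3\to1}368/257/14\xrightarrow{s_2}268/357/14,\\[2pt]
128/345/67&\xrightarrow{1\to3}168/345/27\xrightarrow{2\to3}168/347/25,\\[2pt]
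125/678/34&\xrightarrow{s_2,s_5}136/578/24\xrightarrow{1\to2}157/368/24\xrightarrow{s_5}167/358/24.
\end{align*}
The three final flags lie in $\K^T$. They differ from $F_\tau$ only in $V_1$, only in $V_4$ and only in $V_7$, respectively. Any pair of indices misses one of $1,4,7$, so $F_\tau$ is pairwise in $\K^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Each of the inequalities \eqref{eq-col} and \eqref{eq-row} involves at most two subspaces of the flag. So (i)$\Rightarrow$(ii) follows from Theorems \ref{th-col} and \ref{th-row} and Lemma \ref{le-add}. The implication (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then (iii) fails by Proposition \ref{pr-332} and Lemma \ref{le-add}. Finally, for $F=F_\tau$ the terms of the inequalities are computed by jeu de taquin, counting and shortest paths, hence in polynomial time.
\end{proof}

\section{Rank systems do not suffice in general}\label{s-nogo}

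In this section we prove Theorem \ref{th-nogo}. We first show that a rank system cannot force two direct summands of a flag to have the same parameter. Then we construct a component which does impose a relation between the two parameters.

The first step follows the idea of Carlson's example of modules which satisfy the Hom inequalities without degenerating to one another (see \cite{Ri}). The second is suggested by the Kashiwara--Saito example \cite{KS}, as analysed in \cite{GLS}. Williamson \cite{Wi} found the Kashiwara--Saito singularity inside a cell of shape $(4,4,2,2)$.

\subsection{Rank systems and direct sums}

Let $V=V'\oplus V''$ be a $u$-stable decomposition, and let $Z$ be an irreducible variety. Let $(V'_i(z))_i$ and $(V''_i(z))_i$ be chains of subspaces of $V'$ and $V''$ depending algebraically on $z\in Z$, with $\dim V'_i(z)$ and $\dim V''_i(z)$ constant and of sum $i$. Put $F(z,z')=(V'_i(z)\oplus V''_i(z'))_i$.

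\begin{lemma}\label{le-split}
If a rank system is satisfied by $F(z,z)$ for all $z$, then it is satisfied by $F(z,z')$ for all $z,z'$.
\end{lemma}

\begin{proof}
For the flag $F(z,z)$, the solutions $(U_1,\ldots,U_s)$ form a nonempty projective variety. It is stable under the group $\C^*$ which scales $V''$, so it has a fixed point. This is a solution with $U_h=U'_h\oplus U''_h$, where $U'_h\subset V'$ and $U''_h\subset V''$. Each rank in the system is then the sum of a rank in $V'$ and a rank in $V''$. Call \emph{type} of the solution the list of these partial ranks and of the dimensions of the $U'_h$ and $U''_h$. Only finitely many types occur.

For a type $\theta$, let $Z'_\theta$ be the set of $z$ for which there are subspaces $U'_h\subset V'$ of the dimensions listed in $\theta$, with partial ranks at most those listed in $\theta$. Define $Z''_\theta$ in the same way. These sets are closed, because Grassmannians are complete. The sets $Z'_\theta\cap Z''_\theta$ cover $Z$, so $Z'_\theta=Z''_\theta=Z$ for some $\theta$. Taking the $U'_h$ for $z$ and the $U''_h$ for $z'$ gives a solution for $F(z,z')$.
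\end{proof}

\subsection{A component of shape $(4,4,2,2)$}\label{s-4422}

Let $E=\C^6$ have two Jordan blocks, with $u$ acting by
\[
e_4\mapsto e_3\mapsto e_2\mapsto e_1\mapsto0,\qquad f_2\mapsto f_1\mapsto0.
\]
Let $R=\C[\nu]/(\nu^2)$ and $V=E\otimes R=E\oplus E\nu$. Then $u$ has shape $(4,4,2,2)$ on $V$. It has degree $-1$ for the grading $V^k=E^k\otimes R$, where
\[
E^0=\langle e_1\rangle,\quad E^1=\langle e_2,f_1\rangle,\quad E^2=\langle e_3,f_2\rangle,\quad E^3=\langle e_4\rangle.
\]
Let $\mathcal L$ be the set of flags with $V_2=V^0$, $V_6=V^0\oplus V^1$ and $V_{10}=V^0\oplus V^1\oplus V^2$. It is the product of the flag varieties of the $V^k$. It lies in $\B_u$ and has dimension $14$, so it is a component.

Identify $V^1$ and $V^2$ with $R\oplus R$ through the bases $(e_2,f_1)$ and $(e_3,f_2)$. A flag of $\mathcal L$ gives two complex planes $P=V_4\cap V^1$ and $Q=V_8\cap V^2$ in $R\oplus R$. Apply $\mathrm{diag}(x,y)$ to a basis of $P$, append a basis of $Q$, and take the determinant over $\C$. This defines a quadratic form $\chi_F(x,y)$, up to a nonzero factor. If $P$ and $Q$ are the graphs of $p,q\in\mathrm{End}_\C(R)$, then $\chi_F=\det(xq-yp)$.

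Let $\mathcal H$ be the closure of the set of flags of $\mathcal L$ for which $P,Q$ are the graphs of invertible maps $p,q$ such that $p^{-1}q$ is not diagonalizable. It is an irreducible hypersurface of $\mathcal L$, on which the discriminant of $\chi_F$ vanishes.

\begin{proposition}\label{pr-4422}
There is a component $\K^T$ such that $\K^T\cap\mathcal L=\mathcal H$.
\end{proposition}

\begin{proof}
For $p,q\in R$ and $\varepsilon\in\C\nu$, the following vectors form an $R$-basis of $V$. The formulas on the right follow from $\varepsilon^2=0$.
\begin{align*}
v_1&=e_1+\varepsilon pq(p-q)f_1,& uv_1&=0,\\
v_2&=e_2+pf_1+\varepsilon pq(p-q)f_2,& uv_2&=v_1,\\
v_3&=f_1+\varepsilon q(e_3+pf_2),& uv_3&=\varepsilon qv_2,\\
v_4&=e_3+qf_2+\varepsilon q(q-p)e_4,& uv_4&=v_2+(q-p)v_3,\\
v_5&=f_2+\varepsilon(q-p)e_4,& uv_5&=v_3-\varepsilon pv_4,\\
v_6&=e_4,& uv_6&=v_4-qv_5.
\end{align*}
Thus every complete flag with $V_{2k}=Rv_1+\cdots+Rv_k$ for all $k$ is $u$-stable. As $p,q,\varepsilon$ vary, these flags form an irreducible subset of $\B_u$. Let $\K^T$ be a component containing it. We have $V_2\neq V^0$ when $\varepsilon pq(p-q)\neq0$, so $\K^T\neq\mathcal L$.

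For $\varepsilon=0$, we get all the flags of $\mathcal L$ for which $P$ and $Q$ are the graphs of multiplication by $p$ and $q$. The group $GL_\C(R)\times GL_\C(R)$ acts on the coefficients of the $e_i$ and of the $f_i$. It lies in $Z(u)$, and it sends a pair of maps $(p,q)$ to $(g'pg^{-1},g'qg^{-1})$. Starting from the pairs $(1,c+\nu)$ with $c\in\C^*$, we reach all the pairs in the definition of $\mathcal H$. Hence
\[
\mathcal H\subset\K^T\cap\mathcal L\subsetneq\mathcal L,
\]
and it suffices to show that $\K^T\cap\mathcal L$ is irreducible.

Let $h_t$ act on $V^k$ by $t^k$. Since $h_tuh_t^{-1}=t^{-1}u$, this action of $\C^*$ preserves $\B_u$, and hence $\K^T$. Let $\Omega$ be the open set of flags for which $V_2$, $V_6$, $V_{10}$ are complementary to $V^1\oplus V^2\oplus V^3$, $V^2\oplus V^3$, $V^3$ respectively. The map $F\mapsto\lim_{t\to0}h_tF$ is a morphism $\Omega\to\mathcal L$ which is the identity on $\mathcal L$. It sends the irreducible set $\K^T\cap\Omega$ onto $\K^T\cap\mathcal L$.
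\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nogo}]
First let $Y(u)=(4,4,2,2)$, and take $T$ as in Proposition \ref{pr-4422}. Put $Z=\mathbb P(E^1)\times\mathbb P(E^2)$. A point $z\in Z$ gives a complete flag $(E_k(z))_k$ of $E$ which refines the filtration by the sums $E^0\oplus\cdots\oplus E^l$. Define $F(z,z')\in\mathcal L$ by
\[
V_{2k-1}=E_k(z)\oplus E_{k-1}(z')\nu,\qquad V_{2k}=E_k(z)\oplus E_k(z')\nu.
\]
For $z$ in a dense open subset of $Z$, the planes $P,Q$ of $F(z,z)$ are the graphs of nonzero scalars. A scalar matrix is a limit of non-diagonalizable ones, so $F(z,z)\in\mathcal H\subset\K^T$. By continuity this holds for all $z$. By Lemma \ref{le-split}, every $F(z,z')$ satisfies every rank system which is satisfied on $\K^T$.

Now take $z=(\C e_2,\C f_2)$ and $z'=(\C f_1,\C e_3)$. Then $F(z,z')=F_\tau$, where $\tau$ has the rows
\[
(1,3,9,11),\quad(2,6,8,12),\quad(5,7),\quad(4,10).
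\]
Here $P=\langle(1,0),(0,\nu)\rangle$ and $Q=\langle(0,1),(\nu,0)\rangle$. So $\chi_{F_\tau}$ is a nonzero multiple of $xy$, and its discriminant is not zero. Hence $F_\tau\in\mathcal L\setminus\mathcal H$, and $\tau\notin T$.

For a larger shape, add boxes as in section \ref{s-add}. The decomposition $E\oplus E\nu$ extends to the larger space, any new Jordan block being put in the first summand. The flags $F(z,z')^+$ then have the form required by Lemma \ref{le-split}. By Lemma \ref{le-add}, we have $F(z,z)^+\in\K^{T^+}$ and $\tau^+\notin T^+$. The pair $(\tau^+,T^+)$ therefore has the stated property.
\end{proof}

\section*{Index of the notation}

\begin{itemize}
\item[\ref{s-setting}\ ] $Y(u)$, $r$, $Y_i^T$, $\B_u^T$, $\K^T$, $Z(u)$, $F_\tau$, $\tau\in T$
\item[\ref{s-results}\ ] pairwise in $\K^T$, rank system
\item[\ref{s-orbital}\ ] $\mathfrak n_n$, $\mathcal O$, $\mathcal V^T$
\item[\ref{s-add}\ ] $T^+$, $\tau^+$, $F^+$
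\item[\ref{s-alpha}\ ] $W$, $N$, $\alpha_i$, $\beta_i$, general flag
\item[\ref{s-word}\ ] $D_i$, $w$, $c_{ij}$, $M_k$, $T$-arcs, $\rho_{ij}$
\item[\ref{s-tree}\ ] $\Lambda(x,y)$, $|X|$, $d$, $g_{ij}$, $\Gamma_T$, $d_T$, $X(v)$, $s(v)$
\item[\ref{s-chains}\ ] $\mathcal C$, $\mathcal P$
\item[\ref{s-4422}\ ] $\mathcal L$, $\mathcal H$, $\chi_F$
\end{itemize}

\end{document}
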